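\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\SO}{\mathcal S}
\newcommand{\BB}{\mathbf B}
\newcommand{\Var}{\operatorname{Var}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An invariance principle for Dynkin games]
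{An invariance principle of Koml\'os--Major--Tusn\'ady type for Dynkin games
without Mokobodzki's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walk approximations of Dynkin games under a nonlinear
$\E^f$-expectation. The payoffs and the driver are Lipschitz functionals of
the Brownian path. The barriers may touch, and the value process need not be a
semimartingale. We prove that replacing Brownian motion by an $n$-step random
walk with independent, standardized, exponentially integrable coordinates
changes the value by at most $Cn^{-1/2}\log^2n$. No uniform bound of smaller
order than $n^{-1/2}\log n$ is possible. In particular, the exponent $1/4$ in
Kifer's (2006) estimate for binomial approximations of path-dependent game
options is replaced by the optimal exponent $1/2$. The proof uses no coupling.
It rests on an estimate of third derivatives of the value function up to the
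first reflection.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $T>0$ is a fixed horizon and $B$ is a $d$-dimensional Brownian
motion carried by a complete probability space $(\Omega,\FF,\mathbb P)$. Its
augmented filtration is $(\FF_t)$, and $\TT_t$ is the family of stopping times
with values in $[t,T]$. For a continuous path $\omega:[0,T]\to\R^d$ starting at
$0$ we put $\|\omega\|_t:=\sup_{s\le t}|\omega_s|$.

\subsection{Dynkin games and their approximation by trees}

The data of the game are barriers $L(t,\omega)$ and $U(t,\omega)$, a terminal
payoff $\xi(\omega)$ and a driver $f(t,\omega,y,z)$. Fix $K\ge3$. In the
following hypotheses $\Phi$ stands for each of $L$, $U$ and
$f(\cdot,\cdot,y,z)$, $(y,z)\in\R\times\R^d$.
\begin{enumerate}
\item[(H1)] $|\Phi(t,\omega)-\Phi(t,\omega')|\le
Ke^{K(\|\omega\|_t\vee\|\omega'\|_t)}\|\omega-\omega'\|_t$, and $\xi$ satisfies
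the same inequality with $t=T$.
\item[(H2)] $|f(t,\omega,y,z)-f(t,\omega,y',z')|\le K(|y-y'|+|z-z'|)$.
\item[(H3)] $L\le U$ and $L(T,\cdot)\le\xi\le U(T,\cdot)$. The numbers
$|\xi(0)|$, $|L(t,0)|$, $|U(t,0)|$, $|f(t,0,0,0)|$ are at most $K$.
\item[(H4)] $|\Phi(t,\omega_{\cdot\wedge s})-\Phi(s,\omega)|\le
Ke^{K\|\omega\|_s}\sqrt{t-s}$ for $s\le t$.
\end{enumerate}
Write $L_t:=L(t,B)$, $U_t:=U(t,B)$ and
\[
J(\tau,\sigma):=L_\tau\mathbf 1_{\{\tau\le\sigma,\tau<T\}}
+U_\sigma\mathbf 1_{\{\sigma<\tau\}}+\xi(B)\mathbf 1_{\{\tau=\sigma=T\}} .
\]
Let $\E^f$ be the nonlinear expectation generated by the backward SDE (BSDE)
with driver $f(t,B,y,z)$; see Appendix~\ref{sA}. The upper and lower values of
the game are
\[
\overline V_t:=\essinf_{\sigma\in\TT_t}\esssup_{\tau\in\TT_t}
\E^f_{t,\tau\wedge\sigma}J(\tau,\sigma),\qquad
\underline V_t:=\esssup_{\tau\in\TT_t}\essinf_{\sigma\in\TT_t}
\E^f_{t,\tau\wedge\sigma}J(\tau,\sigma).
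\]

Our hypotheses do not imply Mokobodzki's condition, which asks for a
semimartingale between the barriers. For instance, on some time interval both
barriers may equal $\varphi(B^1_t)$, with $\varphi$ Lipschitz but not a
difference of convex functions (see \cite{CJPS}). Klimsiak and Rzymowski
\cite{KR} proved that the game nevertheless has a value
$V=\overline V=\underline V$, and that $V$ solves a doubly reflected BSDE in a
local sense. They also showed that the game ends before $V$ stops being a
semimartingale, and that $V$ is the limit of a penalty scheme.

We ask how accurately such a value can be computed, and how much it depends on
the noise being Gaussian. Let $\PP_K$ be the set of product measures on $\R^d$
all of whose factors $\nu$ have mean $0$ and variance $1$ and satisfy
\begin{equation}\label{tail}
\nu(\{|u|\ge r\})\le Ke^{-r/K},\qquad r\ge0 .
\end{equation}
This set contains the standard Gaussian law $\gamma$ and the uniform law on
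$\{-1,1\}^d$. Put $h:=T/n$ and $t_k:=kh$. For
$x=(x_1,\dots,x_k)\in(\R^d)^k$ let $\omega^x$ be the piecewise linear path with
$\omega^x_{t_i}=\sqrt h(x_1+\dots+x_i)$, $i\le k$, kept constant after $t_k$.
We set $\|x\|:=\|\omega^x\|_T$ and
\[
\begin{gathered}
L_k(x):=L(t_k,\omega^x),\qquad U_k(x):=U(t_k,\omega^x),\\
f_k(x,y,z):=f(t_k,\omega^x,y,z),\qquad \xi_n(x):=\xi(\omega^x).
\end{gathered}
\]
For $\mu\in\PP_K$ and $g\in L^2(\mu)$ define
\begin{equation}\label{step}
\SO^\mu_k(x,g):=y+hf_k(x,y,z),\qquad y=\int g\,d\mu,\quad
z=\frac1{\sqrt h}\int u\,g(u)\,\mu(du).
\end{equation}
The \emph{tree values} $v_k=v_k^\mu$ are obtained by taking $\SO=\SO^\mu$ in the
backward recursion
\begin{equation}\label{rec}
v_n=\xi_n,\qquad
v_k(x)=\big(\SO_k(x,v_{k+1}(x,\cdot))\vee L_k(x)\big)\wedge U_k(x).
\end{equation}
For $f=0$ they are the values of the Dynkin game played on the random walk with
step law $\mu$. For general $f$, \eqref{rec} is the usual explicit random walk
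scheme for a doubly reflected BSDE.

\subsection{Main results I: the invariance principle}

\begin{theorem}\label{th1}
Assume \textnormal{(H1), (H2)}. There are $C$ and $n_0$, depending only on
$K,d,T$, such that for all $n\ge n_0$, $\mu,\mu'\in\PP_K$, $0\le k\le n$ and
$x\in(\R^d)^k$,
\[
|v^\mu_k(x)-v^{\mu'}_k(x)|\le Ce^{K\|x\|}\,\frac{\log^2n}{\sqrt n}.
\]
\end{theorem}

No regularity in time is required here, so the reflecting term in \eqref{rec}
may have arbitrarily large variation.

If $f=0$ and there are no barriers, the theorem compares two expectations, and
such a bound comes from the coupling of Koml\'os, Major and Tusn\'ady (KMT)
\cite{KMT}. That coupling looks into the future and does not carry stopping
times to stopping times. Theorem~\ref{th1} says that its rate still holds for
games, up to one logarithm.

\subsection{Main results II: the Brownian game and game options}

Let $\BB_k:=\big(h^{-1/2}(B_{t_i}-B_{t_{i-1}})\big)_{1\le i\le k}$.

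\begin{theorem}\label{th2}
Assume \textnormal{(H1)--(H4)}. There are $C$ and $n_0$, depending only on
$K,d,T$, such that for all $n\ge n_0$ and $\mu\in\PP_K$,
\[
|v_0^\mu-V_0|\le\E\max_{0\le k\le n}|v^\mu_k(\BB_k)-V_{t_k}|
\le C\,\frac{\log^2n}{\sqrt n}.
\]
\end{theorem}

We prove this for both $\overline V$ and $\underline V$, so the existence of
the value is not used. If one or both barriers are absent, the proofs apply
with the corresponding terms deleted. Thus optimal stopping problems and BSDEs
are covered too. We also show that
\begin{itemize}
\item the tree values yield stopping rules that are optimal in the Brownian
game up to $Cn^{-1/2}\log^2n$ (Remark~\ref{saddle});
\item binomial prices of path-dependent game options converge to their
Black--Scholes prices at the rate $n^{-1/2}\log^2n$ (Corollary~\ref{crr});
\item the exponent $1/2$ is optimal, and $\log^2n$ cannot be replaced by
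$o(\log n)$ (Proposition~\ref{lower}).
\end{itemize}
We do not know whether $\log^2n$ can be replaced by $\log n$. Steps with
dependent coordinates are not treated.

To prove Theorem~\ref{th1} we deform the step law continuously, keeping its
first two moments fixed. The derivative of the value along the deformation is a
sum of $n$ terms of third order. It involves the game only up to the first
reflection. This is an infinitesimal form of the observation in \cite{KR} that
the game is over before the value becomes irregular.

Up to the first reflection, the derivatives of the value with respect to the
different increments in a time window nearly coincide, and they nearly form a
martingale. The defect is the mass of the window under a single finite random
measure. Using Gaussian integration by parts, we then spread each third
derivative over windows of doubling length until it vanishes.

\subsection{Related literature}

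Doubly reflected BSDEs were linked to Dynkin games by Cvitani\'c and Karatzas
\cite{CK} (1996), and to games under $\E^f$ by Dumitrescu, Quenez and Sulem
\cite{DQS} (2016). Local solutions go back to Hamad\`ene and Hassani \cite{HH}
(2005). A quantitative criterion for Mokobodzki's condition is given in
\cite{KR2}.

The closest earlier result is that of Kifer \cite{Ki} (2006). For game options
with Lipschitz path-dependent payoffs, with $d=1$ and a linear expectation, he
bounded the binomial error by $Cn^{-1/4}(\log n)^{3/4}$. His tool is Skorokhod
embedding, whose pathwise accuracy is limited to the order $n^{-1/4}$
\cite{Kiefer}. The same order appears in \cite{BDG} for optimal stopping of
diffusions. As far as we know, no exponent above $1/4$ was available for this
class of payoffs. Better rates are known for smooth Markovian stopping problems
\cite{LR} and for the American put \cite{La}. Donsker's theorem in a metric
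that respects the flow of information is studied in \cite{BBPSZ}.

Random walk schemes for BSDEs converge by \cite{BDM}; see \cite{Xu} for two
barriers. For Markovian BSDEs without barriers the order $1/2$ was obtained in
\cite{BGGL}.

Several of our tools have a history. Replacing one step at a time is
Lindeberg's method. Treating the gradient of a Lipschitz path functional as a
measure in time underlies Zhang's regularity theorem \cite{Zh}. Representations
of the gradient up to the next reflection appear in \cite{BC,Ch}; see also
\cite{MZ}. The doubling of windows is in the spirit of the dyadic scheme of
\cite{KMT} and of the multiscale proof of the second-order Boltzmann--Gibbs
principle \cite{GJ}. The logarithmic lower bound uses the Erd\H os--R\'enyi
increments \cite{ER}, as does the classical proof that the KMT rate is optimal.

\subsection{Organization of the paper}

Section~\ref{s2} contains notation and two reductions. First derivatives of the
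tree values are studied in Section~\ref{s3}. The third-order estimate, which is
the core of the paper, is proved in Section~\ref{s4}. Theorems \ref{th1} and
\ref{th2} are proved in Sections \ref{s5} and \ref{s6}. Section~\ref{s7} treats
game options and lower bounds.

\section{Basic notation}\label{s2}

The letter $C$ denotes constants that depend only on $K,d,T$, and $C_q$ may
also depend on $q$. We always assume that $n\ge n_0(K,d,T)$ is large enough.

In Sections \ref{s2}--\ref{s5} the functions $\xi_n$ and $L_k,U_k,f_k$, $k<n$,
are arbitrary \emph{discrete data}. By this we mean that $f_k$ satisfies (H2)
and that each $\Phi\in\{\xi_n,L_k,U_k,f_k(\cdot,y,z)\}$ satisfies
\begin{equation}\label{D}
|\Phi(x)-\Phi(x')|\le Ke^{K(\|x\|\vee\|x'\|)}\|x-x'\| .
\end{equation}

We need one more operator besides \eqref{step}. For $g\in L^2(\gamma)$ write
$g(B_h/\sqrt h)=y+\int_0^h\hat Z_t\,dB_t$ and put
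\begin{equation}\label{tilde}
\tilde\SO_k(x,g):=y+\E\int_0^hf_k(x,y,\hat Z_t)\,dt .
\end{equation}
The solution of \eqref{rec} with $\SO=\tilde\SO$ is denoted by $\tilde v$. We
call $\SO$ \emph{admissible with law $\mu$} if either $\SO=\SO^\mu$ with
$\mu\in\PP_K$, or $\SO=(1-s)\SO^\gamma+s\tilde\SO$ with $s\in[0,1]$ and
$\mu=\gamma$. Such operators are Lipschitz in $g\in L^2(\mu)$. By backward
induction, $v_k(x)=O(e^{(K+1)\|x\|})$ for fixed $n$. All integrals below are
therefore finite by \eqref{tail}.

\begin{remark}[Reduction to $k=0$]\label{red}
Freeze the first $k$ increments at $x^0$ and put $c:=e^{K\|x^0\|}$. The
functions $c^{-1}\Phi(x^0,\cdot)$, $\Phi\in\{\xi_n,L_{k+j},U_{k+j}\}$, and
$c^{-1}f_{k+j}((x^0,\cdot),cy,cz)$ are discrete data for $n-k$ steps. Append
$k$ steps with zero driver and both barriers equal to the terminal payoff. The
initial value of the new recursion is $c^{-1}v_k(x^0)$. Hence a bound on the
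difference of two initial values that holds for all discrete data also holds at
$(k,x^0)$, with the factor $e^{K\|x^0\|}$.
\end{remark}

\begin{remark}[Reduction to smooth data]\label{smooth}
Fix $n$ and mollify the data in all variables. Then (H2) is preserved, and
\eqref{D} holds with an extra factor $2$. Mollify also
$(c,l,u)\mapsto(c\vee l)\wedge u$, call the result $\Pi$, and use it in
\eqref{rec}. The function $\Pi$ is monotone and commutes with the addition of
constants. So its three partial derivatives are non-negative and add up to $1$.

By backward induction and dominated convergence, the new $v_k$ are of class
$C^1$, with derivatives $O(e^{(K+1)\|x\|})$. If $\SO$ depends on a parameter
through a mixture of laws or of operators, they are $C^1$ in this parameter
too. They converge pointwise to the original $v_k$ as the mollification is
removed. It is therefore enough to prove estimates in this \emph{smooth case},
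with constants independent of the mollification.
\end{remark}

In the smooth case the derivative of $g\mapsto\SO_k(x,g)$ has the form
$\dot g\mapsto\int\rho\,\dot g\,d\mu$. For \eqref{step} we have
$\rho(u)=1+h\,\partial_yf_k+\sqrt h\,\partial_zf_k\cdot u$. For \eqref{tilde},
It\^o's isometry gives
\[
\rho(u)=1+\E\int_0^h\partial_yf_k\,dt
+\E\Big(\int_0^h\partial_zf_k\,dB_t\;\Big|\;B_h=\sqrt h\,u\Big).
\]
Thus, for every admissible $\SO$ and every $q\ge2$,
\begin{equation}\label{rho}
\Big|\int\rho\,d\mu-1\Big|\le Kh,\qquad \int|\rho-1|^q\,d\mu\le C_qh^{q/2}.
\end{equation}

We differentiate with respect to one coordinate of $\R^d$ at a time, and we
write it as the first one. Put
\[
D_i:=\frac1{\sqrt h}\frac{\partial}{\partial x_i^1},\qquad
\nabla_i:=D_i-D_{i+1}.
\]
Thus $\nabla_i$ is the derivative with respect to the first coordinate of the
position $\omega^x_{t_i}$, the other positions being fixed. On functions of
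$x_1,\dots,x_k$ we have $D_i=\sum_{l=i}^k\nabla_l$. Moving each position by
$\pm\varepsilon$ is a perturbation of norm $\varepsilon$. So smooth data satisfy
\begin{equation}\label{l1}
\sum_i|\nabla_i\Phi(x)|\le2Ke^{K\|x\|}.
\end{equation}

\section{Derivatives of the value up to the first reflection}\label{s3}

In this section we are in the smooth case and $\SO$ is admissible with law
$\mu$. Let $X_1,X_2,\dots$ be independent with law $\mu$. Let $(\GG_k)$ be a
filtration to which they are adapted, with $(X_i)_{i>k}$ independent of
$\GG_k$. We write $\E_k$ and $\Var_k$ for conditional means and variances given
$\GG_k$. A function of $x_1,\dots,x_k$ written without argument is evaluated at
$X_1,\dots,X_k$. We put $w_k:=e^{K\|(X_1,\dots,X_k)\|}$, and $v_b:=v_n$ for
$b>n$.

For $k<n$ let $p_k\in[0,1]$ be the derivative of $\Pi$ in its first argument at
step $k$. Let $\rho_{k+1}$ be the function $\rho$ of that step, evaluated at
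$X_{k+1}$. Set $p_k:=0$ for $k\ge n$ and
\[
A_k:=p_0\cdots p_{k-1},\qquad \Gamma_{k,j}:=\rho_{k+1}\cdots\rho_j,\qquad
\Gamma^*:=\max_{0\le k\le j\le n}|\Gamma_{k,j}|\ge1 .
\]
The variable $A_k$ is a function of $X_1,\dots,X_{k-1}$. It is a smoothed
indicator of the event that no reflection occurs before step $k$.

By the chain rule, for $1\le i<k<n$ in the first line and $1\le k<n$ in the
second,
\begin{align}
\nabla_iv_k&=p_k\E_k[\rho_{k+1}\nabla_iv_{k+1}]+r_{k,i},\label{ch1}\\
\nabla_kv_k&=p_k\E_k[\rho_{k+1}(\nabla_kv_{k+1}+\nabla_{k+1}v_{k+1})]+r_{k,k}.
\label{ch2}
\end{align}
Here $r_{k,i}$ collects the terms in which $\nabla_i$ falls on $L_k$, on $U_k$,
or on the first argument of $f_k$. Put $r_{n,i}:=\nabla_i\xi_n$. By \eqref{l1},
\begin{equation}\label{r}
\sum_{i\le k}|r_{k,i}|\le Cw_k(1-p_k+h),\qquad k\le n .
\end{equation}

\begin{lemma}\label{mom}
The following hold.
\begin{enumerate}[\rm(i)]
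\item $\E(\Gamma^*)^8+\E w_n^8\le C$.
\item $\sum_{i\le k}|\nabla_iv_k(x)|\le Ce^{K\|x\|}$ for all $k\le n$ and all
$x$. Consequently, also for non-smooth data,
\begin{equation}\label{lip}
|v_k(x)-v_k(x')|\le Ce^{K(\|x\|\vee\|x'\|)}\|x-x'\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i). Let $\bar\rho_k:=|\rho_k|\vee\frac12$. For every real $q$,
\[
\bar\rho_k^{\,q}\le1+q(\rho_k-1)+C_q\big(|\rho_k-1|^2+|\rho_k-1|^{|q|+2}\big).
\]
By \eqref{rho}, $(\bar\rho_1\cdots\bar\rho_k)^q(1+C_qh)^{-k}$ is a non-negative
supermartingale. The maximal inequality with $q=\pm17$ bounds the $16$th moments
of the two variables $\max_k(\bar\rho_1\cdots\bar\rho_k)^{\pm1}$. Their product
dominates $\Gamma^*$. By \eqref{tail}, $\E e^{tX_1^1}\le e^{Ct^2}$ for
$|t|\le1/(2K)$. Doob's inequality, applied in each coordinate, gives the bound
for $w_n$.

Ad (ii). Let $F_k$ be the sum in question. By \eqref{ch1}--\eqref{r},
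\[
F_k\le p_k\E_k[|\rho_{k+1}|F_{k+1}]+Cw_k(1-p_k+h).
\]
We have $\sum_{j=k}^np_k\cdots p_{j-1}(1-p_j+h)\le C$. Iteration therefore gives
$F_k\le C\E_k[w_n\max_{j\ge k}|\Gamma_{k,j}|]$. This is at most $Cw_k$ by the
proof of (i). The argument applies with any fixed $x$ in place of
$(X_1,\dots,X_k)$. Summing over the coordinates and integrating along a segment
gives \eqref{lip}.
\end{proof}

Define $\delta_k:=A_kD_kv_k$ for $k\ge1$, and
$\varsigma_k:=(\Var_k\delta_{k+1})^{1/2}$ for $k\ge0$. Then
$|\delta_k|\le Cw_k$ for $k\le n$, and $\delta_k=0$ for $k>n$.

\begin{proposition}\label{key}
We have $\|\sum_k\varsigma_k^2\|_{L^2}\le C$. Moreover, there are non-negative
random variables $a_1,\dots,a_n$ with $\|\sum_la_l\|_{L^2}\le C$ and the
following property. Put $a[k,b]:=\sum_{k\le l\le b\wedge n}a_l$. For
$1\le k\le n$ and all finite $(\GG_j)$-stopping times $b,b'$ with
$k\le b\le b'$,
\begin{align}
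\max_{k\le i\le b}|A_kD_iv_b-\delta_b|&\le\E_b\,a[k,b],\label{K1}\\
|\delta_b-\E_b\delta_{b'}|&\le\E_b\,a[k,b'].\label{K2}
\end{align}
\end{proposition}

\begin{proof}
Let $H:=\Gamma^*w_n$, so that $\E H^4\le C$. For $1\le l\le n$ put
\[
\alpha_l:=\Gamma^*\sum_{j=l+1}^nA_j|r_{j,l}|+H(A_l-A_{l+1}+h).
\]
By \eqref{r}, $\sum_l\alpha_l\le CH$. Iterating \eqref{ch1} gives
\begin{equation}\label{repr}
A_b\nabla_lv_b=\E_b\sum_{j=b}^n\Gamma_{b,j}A_jr_{j,l},\qquad l<b\le n .
\end{equation}
For deterministic $k\le i\le b$ we have
\[
A_kD_iv_b-\delta_b=(A_k-A_b)D_iv_b+A_b\sum_{l=i}^{b-1}\nabla_lv_b .
\]
By Lemma~\ref{mom}(ii) and \eqref{repr}, the absolute value of this is at most
$C\E_b\sum_{k\le l\le b\wedge n}\alpha_l$. This includes the case $b>n$, in
which $A_b=0$.

Next, for $1\le l<n$, \eqref{ch2} gives
\[
\delta_l=\E_l[\rho_{l+1}\delta_{l+1}]
+\E_l[\rho_{l+1}A_{l+1}\nabla_lv_{l+1}]+A_lr_{l,l}.
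\]
By \eqref{repr} and \eqref{r}, the last two terms are bounded by
$C\E_l\alpha_l$. By \eqref{rho},
$|\E_l[(\rho_{l+1}-1)\delta_{l+1}]|\le Chw_l+C\sqrt h\,\varsigma_l$. Hence
\begin{equation}\label{drift}
|\delta_l-\E_l\delta_{l+1}|\le C\E_l\alpha_l+C\sqrt h\,\varsigma_l .
\end{equation}
This holds for $l=n$ as well, since $|\delta_n|\le Cw_nA_n$ and $A_{n+1}=0$. It
follows that
\[
\begin{split}
\varsigma_l^2&\le\E_l\delta_{l+1}^2-\delta_l^2
+2|\delta_l|\,|\delta_l-\E_l\delta_{l+1}|\\
&\le\E_l\delta_{l+1}^2-\delta_l^2+Cw_l\E_l\alpha_l+Chw_l^2
+\tfrac12\varsigma_l^2 .
\end{split}
\]
Summing, we get $\E_k\sum_{l\ge k}\varsigma_l^2\le C\E_kH^2$ for $k\ge1$. So
$\Sigma:=\sum_{l\ge1}\varsigma_l^2$ satisfies
\[
\E\Sigma^2\le2\E\sum_{k\ge1}\varsigma_k^2\,\E_k\sum_{l\ge k}\varsigma_l^2
\le C\E[\Sigma H^2],
\]
whence $\|\Sigma\|_{L^2}\le C$. Also $\varsigma_0\le C$. This proves the first
claim.

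Put $a_l:=C(\alpha_l+\varsigma_l^2)$ with $C$ large. We have proved \eqref{K1}
for deterministic $b$, and the general case follows by splitting according to
the value of $b$. Since $\sqrt h\,\varsigma_l\le h+\varsigma_l^2$,
\eqref{drift} gives $|\delta_l-\E_l\delta_{l+1}|\le\E_la_l$. Summing over
$b\le l<b'$ gives \eqref{K2}.
\end{proof}

Finally, let $\SO=\SO^{(s)}$ depend on a parameter $s$, as in
Remark~\ref{smooth}. Let $\chi_k$ be the partial derivative
$\partial_s\SO^{(s)}_{k-1}(x,g)$ at $x=(X_1,\dots,X_{k-1})$ and
$g=v_k(x,\cdot)$. Then $\partial_sv_n=0$ and
$\partial_sv_{k-1}=p_{k-1}(\E_{k-1}[\rho_k\partial_sv_k]+\chi_k)$. Therefore
\begin{equation}\label{sens}
\partial_sv_0=\E\sum_{k=1}^n\Gamma_{0,k-1}A_k\chi_k ,
\end{equation}
where every object on the right is the one associated with $\SO^{(s)}$.

\section{The third-order estimate}\label{s4}

Let $G$ be centred Gaussian with variance $\frac12$. Let $\eta$ be independent
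of $G$, equal to $0$ with probability $1-(2K)^{-2}$, and otherwise distributed
with density $(2K)^{-1}e^{-|u|/K}$. Denote by $\lambda$ the law of $G+\eta$. It
has mean $0$ and variance $1$. It satisfies \eqref{tail} because
$\E e^{|G|/K}\le3$. Its density is at least $C^{-1}e^{-|u|/K}$.

Fix $\mu_0\in\PP_K$ and let $\nu$ be its first factor. Let $\mu_1$ be obtained
from $\mu_0$ by replacing $\nu$ with $\lambda$. Put
\[
\mu_s:=(1-s)\mu_0+s\mu_1\in\PP_K,\qquad \dot\mu:=\mu_1-\mu_0 .
\]

\begin{lemma}\label{poin}
If $g\in C^1(\R)\cap L^2(\lambda)$ and $g(0)=0$, then
$\|g\|_{L^q(\nu+\lambda)}\le C\|g'\|_{L^q(\lambda)}$ for $q=1,2$.
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{tail},
\[
\int|g|\,d(\nu+\lambda)\le2K\int|g'(u)|e^{-|u|/K}\,du\le C\int|g'|\,d\lambda .
\]
For $q=2$, apply this to $g^2$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{third}
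Let $s\in(0,1]$ and $\SO=\SO^{\mu_s}$. In the smooth case,
\[
\E\sum_{k=1}^n|\Gamma_{0,k-1}|\,A_k
\Big|\int v_k(X_1,\dots,X_{k-1},u)\,\dot\mu(du)\Big|
\le C\sqrt h\,\frac{\log n}{s}.
\]
\end{proposition}

\begin{proof}
We use a particular realization of the steps. Take independent variables
$\beta_i,G_i,\eta_i,X_i'$, $i\ge1$. Here $\beta_i\in\{0,1\}$ has mean $s$, the
pair $(G_i,\eta_i)$ is a copy of $(G,\eta)$, and $X_i'$ has law $\mu_0$. Call
$i$ \emph{marked} if $\beta_i=1$. If $i$ is not marked, put $X_i:=X_i'$. If $i$
is marked, let $X_i$ be $X_i'$ with its first coordinate replaced by
$G_i+\eta_i$. Let $\GG_k$ be generated by all these variables with $i\le k$,
and take $(a_l)$ from Proposition~\ref{key}.

In Steps 1--3 the index $k\in\{1,\dots,n\}$ is fixed.

\smallskip
\textbf{Step 1. Integration by parts.}
Let $i_1<i_2<\cdots$ be the marked indices greater than $k$. For $j\ge0$ put
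\[
b_j:=i_{2^j},\qquad N_j:=2^{1-j}\sum_{r=1}^{2^j}G_{i_r},\qquad
\bar D_j:=2^{-j}\sum_{r=1}^{2^j}D_{i_r}.
\]
Each $b_j$ is a finite stopping time, and $N_j$ is $\GG_{b_j}$-measurable. Let
\[
c_{jj'}:=\E N_jN_{j'}=2^{1-(j\vee j')},\qquad W_{jj'}:=N_jN_{j'}-c_{jj'} .
\]
Let $b$ be one of $b_0,b_1,\dots$. Condition on everything except
$(G_i)_{i>k}$. This fixes $b$ and the indices $i_r$. Gaussian integration by
parts gives
\begin{gather}
\sqrt h\,\E_k[\bar D_0v_b]=\E_k[N_0v_b],\qquad
\sqrt h\,\E_k[N_0\bar D_0v_b]=\E_k[W_{00}v_b],\label{ibp}\\
\sqrt h\,\E_k[W_{jj'}\bar D_{j''}v_b]
=\E_k\big[(N_jN_{j'}N_{j''}-c_{jj'}N_{j''}-c_{jj''}N_{j'}-c_{j'j''}N_j)v_b\big].
\label{sym}
\end{gather}
In particular, the left-hand side of \eqref{sym} is symmetric in $j,j',j''$.

\smallskip
\textbf{Step 2. Doubling the window.}
Let $j_*:=\lceil\log_2n\rceil$ and
\[
I_j:=\E_k[W_{jj}\delta_{b_j}],\qquad
R_k:=\sum_{j=0}^{j_*}(N_j^2+2^{-j})\,a[k,b_{j+1}].
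\]
We claim that
\begin{equation}\label{I0}
|I_0|\le C\E_kR_k .
\end{equation}
Fix $j<j_*$ and put $b:=b_{j+1}$. Write $\approx$ between two quantities that
differ by at most
\[
2\E_k\big[(N_j^2+N_{j+1}^2+2^{1-j})\,a[k,b]\big].
\]
Since $W_{jj}$ is $\GG_{b_j}$-measurable, \eqref{K2} gives
$I_j\approx\E_k[W_{jj}\delta_b]$. By \eqref{K1}, both $A_k\bar D_jv_b$ and
$A_k\bar D_{j+1}v_b$ are within $\E_b\,a[k,b]$ of $\delta_b$. The variables
$W_{jj}$, $W_{j,j+1}$, $W_{j+1,j+1}$ are $\GG_b$-measurable. Using the symmetry
in \eqref{sym} twice, we obtain
\[
\begin{split}
\E_k[W_{jj}\delta_b]
&\approx A_k\E_k[W_{jj}\bar D_{j+1}v_b]=A_k\E_k[W_{j,j+1}\bar D_jv_b]\\
&\approx A_k\E_k[W_{j,j+1}\bar D_{j+1}v_b]=A_k\E_k[W_{j+1,j+1}\bar D_jv_b]
\approx I_{j+1}.
\end{split}
\]
Since $b_{j_*}>n$, we have $I_{j_*}=0$. Summing over $j<j_*$ proves \eqref{I0}.

\smallskip
\textbf{Step 3. Approximation by a quadratic polynomial.}
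The variables
\[
g_0:=h^{-1/2}v_k,\qquad g_1:=h^{-1/2}\E_k[N_0v_{b_0}],\qquad
g_2:=h^{-1/2}\E_k[W_{00}v_{b_0}]
\]
are $C^1$ functions of $(X_1,\dots,X_k)$, obtained by integrating out the
variables with index greater than $k$. Let a prime denote
$\partial/\partial x_k^1$. By \eqref{ibp},
\begin{gather*}
g_0'=D_kv_k,\qquad g_1=\E_k[D_{b_0}v_{b_0}],\qquad g_1'=\E_k[N_0D_kv_{b_0}],\\
g_2=\E_k[N_0D_{b_0}v_{b_0}],\qquad g_2'=\E_k[W_{00}D_kv_{b_0}].
\end{gather*}
So \eqref{K1} and \eqref{K2} give
\begin{gather*}
A_k|g_0'-g_1|\le2\E_k\,a[k,b_0],\qquad
A_k|g_1'-g_2|\le2\E_k\big[|N_0|\,a[k,b_0]\big],\\
|A_kg_2'-I_0|\le\E_k\big[|W_{00}|\,a[k,b_0]\big].
\end{gather*}
Put $\psi_k:=|g_0'-g_1|+|g_1'-g_2|+|g_2'|$. Together with \eqref{I0}, these
bounds yield
\begin{equation}\label{psi}
A_k\psi_k\le C\E_kR_k .
\end{equation}

Now fix all arguments of $g_0,g_1,g_2$ except $u=x_k^1$, and let
$P(u):=g_0(0)+g_1(0)u+\frac12g_2(0)u^2$. Apply Lemma~\ref{poin} with $q=1$
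successively to $g_2-P''$, $g_1-P'$ and $g_0-P$. We get
\[
\int|g_0-P|\,d(\nu+\lambda)\le C\int\psi_k\,d\lambda .
\]
The laws $\nu$ and $\lambda$ have the same mean and variance, so
$\int P\,d(\lambda-\nu)=0$. Integrate over the remaining coordinates of $x_k$.
Given $\GG_{k-1}$ and $\beta_k=1$, the law of $X_k$ is $\mu_1$. Hence, by
\eqref{psi},
\begin{equation}\label{one}
A_k\Big|\int v_k(X_1,\dots,X_{k-1},u)\,\dot\mu(du)\Big|
\le\frac{C\sqrt h}s\,\E_{k-1}[\beta_kA_k\psi_k]
\le\frac{C\sqrt h}s\,\E_{k-1}[\beta_kR_k].
\end{equation}

\smallskip
\textbf{Step 4. Summation over $k$.}
Let $m_1<m_2<\cdots$ be all the marked indices. The variables $G'_i:=G_{m_i}$
are independent copies of $G$. For $k=m_r$, the objects of Step 1 are
\[
b_{j+1}=m_{r+2^{j+1}},\qquad
N_j=N_{r,j}:=2^{1-j}(G'_{r+1}+\dots+G'_{r+2^j}).
\]
Fix $l\le n$ and let $t$ be the number of marked indices not exceeding $l$. The
term $a_l$ occurs in $a[m_r,m_{r+2^{j+1}}]$ only if $t-2^{j+1}\le r\le t$. There
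are at most $3\cdot2^j$ such $r$. Therefore
\begin{equation}\label{count}
\sum_{k=1}^n\beta_kR_k\le\Big(3(j_*+1)+\max_{1\le t\le n}Q_t\Big)\sum_{l=1}^na_l,
\qquad Q_t:=\sum_{j=0}^{j_*}\ \sum_{r=(t-2^{j+1})\vee1}^{t}N_{r,j}^2 .
\end{equation}

Each $Q_t$ is a non-negative quadratic form in finitely many of the $G_i'$, and
$\E Q_t\le6(j_*+1)$. Its norm is bounded. Indeed, by the Cauchy--Schwarz
inequality,
\[
\begin{split}
Q_t&\le12\sum_{j\le j_*}2^{-j}\Big(\sum_{|i-t|\le2^{j+1}}|G'_i|\Big)^2\\
&\le C\sum_{j\le j_*}2^{-j/2}\sum_{|i-t|\le2^{j+1}}(1+|i-t|)^{1/2}|G'_i|^2
\le C\sum_{|i-t|\le2^{j_*+1}}|G'_i|^2 .
\end{split}
\]
After diagonalization, $Q_t=\sum_i\kappa_i\zeta_i^2$ with independent standard
Gaussian $\zeta_i$, where $0\le\kappa_i\le C_0$ for an absolute constant $C_0$,
and $\sum_i\kappa_i\le6(j_*+1)$. Thus
\[
\E e^{Q_t/(4C_0)}=\prod_i\Big(1-\frac{\kappa_i}{2C_0}\Big)^{-1/2}\le n^{C}.
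\]
A union bound gives $\|\max_{t\le n}Q_t\|_{L^4}\le C\log n$.

The variable $\Gamma_{0,k-1}$ is $\GG_{k-1}$-measurable. By \eqref{one},
\eqref{count} and H\"older's inequality, the expression in the proposition is
at most
\[
\frac{C\sqrt h}s\,\E\Big[\Gamma^*\sum_{k=1}^n\beta_kR_k\Big]
\le\frac{C\sqrt h\log n}s\,\|\Gamma^*\|_{L^4}\Big\|\sum_la_l\Big\|_{L^2}.
\]
Lemma~\ref{mom} and Proposition~\ref{key} complete the proof.
\end{proof}

\section{The invariance principle}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Remarks \ref{red} and \ref{smooth}, we may take $k=0$ and work in the smooth
case. Every law in $\PP_K$ is turned into $\lambda^{\otimes d}$ by replacing its
factors one at a time. So it suffices to compare the laws $\mu_0$ and $\mu_1$
of Section~\ref{s4}. We apply \eqref{sens} to $\SO^{(s)}=\SO^{\mu_s}$. With
$g:=v_k(X_1,\dots,X_{k-1},\cdot)$,
\[
\chi_k=(1+h\,\partial_yf_{k-1})\int g\,d\dot\mu
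+\sqrt h\,\partial_zf_{k-1}\cdot\int u\,g(u)\,\dot\mu(du).
\]
By Proposition~\ref{third}, the first term contributes at most
$C\sqrt h\,s^{-1}\log n$ to $|\partial_sv_0|$.

For the second term, let $c:=\E_{k-1}D_kv_k$ and
\[
\phi(u):=g(u)-g(0,u^2,\dots,u^d)-\sqrt h\,c\,u^1 .
\]
The function $u(g-\phi)(u)$ is a polynomial of degree at most $2$ in $u^1$, so
its integral against $\dot\mu$ vanishes. We use the Cauchy--Schwarz inequality,
Lemma~\ref{poin} with $q=2$, and $\mu_1\le\mu_s/s$. They give
\[
A_k\Big|\int u\,g(u)\,\dot\mu(du)\Big|
\le CA_k\|\phi\|_{L^2(\mu_0+\mu_1)}
\le CA_k\Big\|\frac{\partial\phi}{\partial u^1}\Big\|_{L^2(\mu_1)}
\le C\sqrt{h/s}\;\varsigma_{k-1}.
\]
By Proposition~\ref{key},
\begin{equation}\label{sd}
h\,\E\Big[\Gamma^*\sum_{k<n}\varsigma_k\Big]
\le h\sqrt n\;\E\Big[\Gamma^*\Big(\sum_{k<n}\varsigma_k^2\Big)^{1/2}\Big]
\le C\sqrt h .
\end{equation}
So the second term contributes at most $C\sqrt{h/s}$.

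There is also a crude bound. Subtracting $g(0)$ from $g$ changes neither
integral in $\chi_k$. Hence $|\chi_k|\le C\sqrt h\,w_{k-1}$ by \eqref{lip}, and
$|\partial_sv_0|\le Cn\sqrt h$. Altogether,
\[
|v_0^{\mu_1}-v_0^{\mu_0}|\le
C\sqrt h\int_0^1\min\Big(n,\frac{\log n}s\Big)\,ds\le C\sqrt h\,\log^2n .
\qedhere
\]
\end{proof}

Formula \eqref{sens} also compares the two operators with Gaussian steps.

\begin{lemma}\label{gauss}
$|\tilde v_k(x)-v_k^\gamma(x)|\le Ce^{K\|x\|}\sqrt h$ for all $k$ and $x$.
\end{lemma}

\begin{proof}
Again we may take $k=0$ and work in the smooth case. Let
$\SO^{(s)}=(1-s)\SO^\gamma+s\tilde\SO$. In \eqref{tilde} we have
$\hat Z_t=h^{-1/2}\E(\operatorname{grad}g(B_h/\sqrt h)\,|\,\FF_t)$. The vector
$z$ in \eqref{step} equals $\E\hat Z_t$. By (H2),
\[
|\chi_k|\le K\int_0^h\E|\hat Z_t-z|\,dt .
\]
Thus $A_k|\chi_k|$ is at most $Kh$ times the sum of the variables
$\varsigma_{k-1}$ associated with the $d$ coordinates. It remains to use
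\eqref{sens} and \eqref{sd}, which hold for every admissible $\SO$.
\end{proof}

\section{Nonlinear Dynkin games in continuous time}\label{s6}

In this section (H1)--(H4) are in force. For a stopping time $\theta$ we write
$\langle\eta\rangle_\theta:=\E(\eta^2\,|\,\FF_\theta)^{1/2}$. Put
\[
M:=e^{(K+1)\|B\|_T}\Big(\sqrt h+\sup_{|t-s|\le h}|B_t-B_s|\Big),\qquad
M_k:=\langle M\rangle_{t_k}.
\]
Then $\langle M_{k+1}\rangle_{t_k}=M_k$. By Doob's inequality and the usual
estimate for the modulus of continuity of $B$,
\begin{equation}\label{M}
\|\max_kM_k\|_{L^2}\le C\|M\|_{L^4}\le C\sqrt{h\log n}.
\end{equation}
By (H1) and (H4), for $t\in[t_k,t_{k+1}]$ and
$\Phi\in\{L,U,f(\cdot,\cdot,y,z)\}$,
\begin{equation}\label{data}
|\Phi(t,B)-\Phi(t_k,\omega^{\BB_k})|\le CM,\qquad |\xi(B)-\xi_n(\BB_n)|\le CM .
\end{equation}
We pass through the game in which stopping is allowed only at grid times:
\[
\bar Y_{T}:=\xi(B),\qquad
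\bar Y_{t_k}:=\big(\E^f_{t_k,t_{k+1}}\bar Y_{t_{k+1}}\vee L_{t_k}\big)
\wedge U_{t_k}.
\]

\begin{lemma}\label{grid}
$\bar Y_{t_k}-CM_k\le\underline V_{t_k}\le\overline V_{t_k}
\le\bar Y_{t_k}+CM_k$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first grid time in $[t_k,T)$ at which $\bar Y=L$, and
$\tau=T$ if there is none. Take $\sigma\in\TT_{t_k}$. Put
$\zeta:=\tau\wedge\sigma$ and let $\bar\zeta\le\tau$ be the first grid time not
earlier than $\zeta$. At grid times $t_j\in[t_k,\tau)$ we have
$\bar Y_{t_j}>L_{t_j}$, so
$\bar Y_{t_j}\le\E^f_{t_j,t_{j+1}}\bar Y_{t_{j+1}}$. By backward induction,
$\bar Y_{t_k}\le\E^f_{t_k,\bar\zeta}\bar Y_{\bar\zeta}$.

On $\{\tau\le\sigma\}$ we have $\bar Y_{\bar\zeta}=J(\tau,\sigma)$. On
$\{\sigma<\tau\}$ we have $\bar Y_{\bar\zeta}\le U_{\bar\zeta}$. Thus
$\bar Y_{\bar\zeta}\le J(\tau,\sigma)+|U_{\bar\zeta}-U_\zeta|$, and the last
term is at most $CM$ by \eqref{data}. Extend the solution of the BSDE with
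terminal value $J(\tau,\sigma)$ at time $\zeta$ as a constant to
$[\zeta,\bar\zeta]$. The error in its driver is
$\int_\zeta^{\bar\zeta}|f(t,B,J(\tau,\sigma),0)|\,dt\le CM$. By monotonicity and
Lemma~\ref{stab},
\[
\bar Y_{t_k}\le\E^f_{t_k,\tau\wedge\sigma}J(\tau,\sigma)+CM_k .
\]
This proves the first inequality. The second always holds. The third is proved
like the first, using the first grid time at which $\bar Y=U$.
\end{proof}

\begin{lemma}\label{cons}
$|\tilde v_k(\BB_k)-\bar Y_{t_k}|\le CM_k$.
\end{lemma}

\begin{proof}
By (H1)--(H3) and the Cauchy--Schwarz inequality,
\[
\begin{split}
|\tilde\SO_k(x,g)|&\le(1+Kh)|y|+K\sqrt h\,(\Var_\gamma g)^{1/2}+h|f_k(x,0,0)|\\
&\le e^{Ch}\|g\|_{L^2(\gamma)}+Che^{(K+1)\|x\|}.
\end{split}
\]
Backward induction gives
$|\tilde v_k(\BB_k)|\le C\langle e^{(K+1)\|B\|_T}\rangle_{t_k}\le CM_k/\sqrt h$.

Fix $k<n$ and write
$\eta:=\tilde v_{k+1}(\BB_{k+1})=y+\int_{t_k}^{t_{k+1}}\hat Z_t\,dB_t$ with
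$\FF_{t_k}$-measurable $y$. Then $|y|\le CM_k/\sqrt h$, and
$\langle\eta-y\rangle_{t_k}\le CM_k$ by \eqref{lip}. So
$F_t:=f_k(\BB_k,y,\hat Z_t)$ satisfies
$\langle\int_{t_k}^{t_{k+1}}|F_t|\,dt\rangle_{t_k}\le C\sqrt h\,M_k$. Let
$(\tilde Y,\tilde Z)$ solve
\[
\tilde Y_t=\eta+\int_t^{t_{k+1}}F_r\,dr-\int_t^{t_{k+1}}\tilde Z_r\,dB_r,
\qquad t\in[t_k,t_{k+1}].
\]
Then $\tilde Y_{t_k}=\tilde\SO_k(\BB_k,\tilde v_{k+1}(\BB_k,\cdot))$ and
$\langle\tilde Y_t-y\rangle_{t_k}\le CM_k$. The integral
$\int_{t_k}^{t_{k+1}}(\tilde Z-\hat Z)\,dB$ equals $\int_{t_k}^{t_{k+1}}F_t\,dt$
minus its conditional mean. Therefore
$\langle\int_{t_k}^{t_{k+1}}|\tilde Z_t-\hat Z_t|\,dt\rangle_{t_k}\le ChM_k$. By
(H2) and \eqref{data},
\[
\Big\langle\int_{t_k}^{t_{k+1}}|F_t-f(t,B,\tilde Y_t,\tilde Z_t)|\,dt
\Big\rangle_{t_k}\le ChM_k .
\]

Let $\Delta_k$ be the left-hand side in the lemma. The map
$(c,l,u)\mapsto(c\vee l)\wedge u$ is $1$-Lipschitz for the maximum norm. Hence
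Lemma~\ref{stab} and \eqref{data} give $\Delta_n\le CM_n$ and
\[
\Delta_k\le\max\big\{CM_k,\ e^{Ch}\langle\Delta_{k+1}\rangle_{t_k}+ChM_k\big\}.
\]
Backward induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Theorem~\ref{th1} with $\mu'=\gamma$, and by Lemmas \ref{gauss} and
\ref{cons},
\[
|v_k^\mu(\BB_k)-\bar Y_{t_k}|\le\varepsilon_k
:=C\big(M_k+e^{K\|B\|_{t_k}}n^{-1/2}\log^2n\big).
\]
Now apply Lemma~\ref{grid} and \eqref{M}.
\end{proof}

\begin{remark}\label{saddle}
Let $\hat\tau$ be the first grid time $t_k<T$ with
$v_k^\mu(\BB_k)\le L_{t_k}+\varepsilon_k$, and $\hat\tau=T$ if there is none.
Before $\hat\tau$ we have $\bar Y>L$. On $\{\hat\tau=t_k<T\}$ we have
$\bar Y_{t_k}\le L_{t_k}+2\varepsilon_k$. The proof of Lemma~\ref{grid}
therefore shows that, for every $\sigma\in\TT_0$,
\[
\E^f_{0,\hat\tau\wedge\sigma}J(\hat\tau,\sigma)\ge V_0-Cn^{-1/2}\log^2n .
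\]
The symmetric rule has the corresponding property for the second player.
\end{remark}

\section{Game options and optimality of the rate}\label{s7}

Let $d=1$, $S_0,\kappa>0$ and $r\in\R$. Under the martingale measure the
Black--Scholes price process is $S(B)$, where
$S(\omega)_t:=S_0\exp(\kappa\omega_t+(r-\kappa^2/2)t)$. Its binomial
approximation is
\[
S^n_t:=S_0\exp\sum_{1\le i\le t/h}(rh+\kappa\sqrt h\,\epsilon_i),
\]
where the $\epsilon_i\in\{-1,1\}$ are independent, with the martingale
probability $\mathbb P(\epsilon_i=1)=(1+e^{\kappa\sqrt h})^{-1}$.

A game option is given by functionals $F^1\le F^2$ of time and of a c\`adl\`ag
price path. The holder receives $F^1$ at exercise or at maturity, and $F^2$ if
the writer cancels earlier. Its price is the value of the linear Dynkin game
with the discounted payoffs. In the binomial model, stopping is restricted to
grid times. We assume that, for $i=1,2$ and $s\le t$,
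\[
\begin{gathered}
|F^i(t,S)-F^i(t,S')|\le K\|S-S'\|_t,\\
|F^i(t,S_{\cdot\wedge s})-F^i(s,S)|\le K(1+\|S\|_s)\sqrt{t-s}.
\end{gathered}
\]

\begin{corollary}\label{crr}
The binomial and Black--Scholes prices of the game option differ by
$O(n^{-1/2}\log^2n)$.
\end{corollary}

\begin{proof}
Put $L(t,\omega):=e^{-rt}F^1(t,S(\omega))$,
$U(t,\omega):=e^{-rt}F^2(t,S(\omega))$, $\xi:=L(T,\cdot)$ and $f:=0$. These data
satisfy (H1)--(H4) with a larger constant. Let
\[
m:=\E\epsilon_1=-\tanh(\kappa\sqrt h/2),\qquad
X_i:=\frac{\epsilon_i-m}{\sqrt{1-m^2}},\qquad X:=(X_1,\dots,X_n).
\]
For large $n$ we have $|X_i|\le2$, so the law $\mu$ of $X_i$ belongs to
$\PP_3$. Since $m=-\kappa\sqrt h/2+O(h^{3/2})$, we get
$\|\log S^n-\log S(\omega^X)\|_T=O(\sqrt h)$, uniformly in $X$. The payoffs
evaluated at $S^n$ and at $S(\omega^X)$ therefore differ by
$O(\sqrt h)\,e^{\kappa\|X\|}$, uniformly in time. The expectation
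$\E e^{\kappa\|X\|}$ is bounded in $n$. Hence the binomial price is
$v_0^\mu+O(\sqrt h)$, and Theorem~\ref{th2} applies.
\end{proof}

\begin{proposition}\label{lower}
Let $d=1$, $f=0$, $K=3\vee4\sqrt T$, and let $\mu$ be uniform on $\{-1,1\}$.
\begin{enumerate}[\rm(i)]
\item There are data satisfying \textnormal{(H1)--(H4)} for which
$V_0-v_0^\mu=(\frac12+o(1))\sqrt h$.
\item There are data, depending on $n$ and satisfying \textnormal{(H1)--(H4)},
for which $V_0-v_0^\mu\ge(\sqrt2-1-o(1))\sqrt h\,\log n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be $2$-Lipschitz for $\|\cdot\|_T$, with $\xi(0)=0$. Take
$\xi(\omega_{\cdot\wedge t})\mp4\sqrt T$ as $L$ and $U$. Then (H1)--(H4) hold.
By Doob's inequality, the conditional expectations of the terminal payoff lie
between the barriers in both models. So $V_0=\E\xi(B)$ and
$v_0^\mu=\E\xi(\omega^X)$, where $X=(X_1,\dots,X_n)$ has law $\mu^{\otimes n}$.

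Ad (i). Take $\xi(\omega):=\max_t\omega_t$ and put $Z:=X_1+\dots+X_n$. By the
reflection principle, $V_0=\sqrt{2T/\pi}$ and
\[
v_0^\mu=\sqrt h\,\big(\E|Z|-\mathbb P(Z\ge1)\big)
=\sqrt h\,\big(\sqrt{2n/\pi}-\tfrac12+o(1)\big).
\]

Ad (ii). Let $\ell:=\lfloor\log n\rfloor$ and
$\xi(\omega):=\max_{t\le T-\ell h}(\omega_{t+\ell h}-\omega_t)$. Then
$\xi(\omega^X)\le\ell\sqrt h$. On the other hand, $\xi(B)$ dominates the maximum
of $\lfloor n/\ell\rfloor$ independent centred Gaussian variables of variance
$\ell h$. Thus $V_0\ge(\sqrt2-o(1))\ell\sqrt h$.
\end{proof}

\appendix
\section{Nonlinear expectation}\label{sA}

Assume (H1)--(H4). For stopping times $\theta\le\zeta\le T$ and
$\eta\in L^2(\FF_\zeta)$ we put $\E^f_{\theta,\zeta}\eta:=Y_\theta$, where
$(Y,Z)$ is the unique square-integrable solution of
\[
Y_t=\eta+\int_t^\zeta f(r,B,Y_r,Z_r)\,dr-\int_t^\zeta Z_r\,dB_r,\qquad
t\in[\theta,\zeta].
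\]
These operators are monotone, local on $\FF_\theta$-measurable sets, and
consistent in time; see \cite{EPQ}. We record the standard stability estimate
in the form used above.

\begin{lemma}\label{stab}
Suppose that $\zeta-\theta\le c$ for a constant $c$. Let $(Y',Z')$ be square
integrable and satisfy
$dY'_t=-(f(t,B,Y'_t,Z'_t)+\phi_t)\,dt+Z'_t\,dB_t$ on $[\theta,\zeta]$. Then
\[
|\E^f_{\theta,\zeta}\eta-Y'_\theta|\le e^{Cc}\langle\eta-Y'_\zeta\rangle_\theta
+C\Big\langle\int_\theta^\zeta|\phi_t|\,dt\Big\rangle_\theta .
\]
\end{lemma}

\begin{proof}
By (H2), $f(t,B,Y,Z)-f(t,B,Y',Z')=a(Y-Y')+b\cdot(Z-Z')$ with progressively
measurable $a,b$ bounded by $K$. Let
$\mathcal E_t:=\exp\big(\int_\theta^t(a-\frac12|b|^2)\,dr+\int_\theta^tb\,dB\big)$.
It\^o's formula gives
\[
Y_\theta-Y'_\theta=\E\Big(\mathcal E_\zeta(\eta-Y'_\zeta)
-\int_\theta^\zeta\mathcal E_t\phi_t\,dt\;\Big|\;\FF_\theta\Big).
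\]
We have $\langle\mathcal E_\zeta\rangle_\theta\le e^{Cc}$ and
$\langle\sup_{\theta\le t\le\zeta}\mathcal E_t\rangle_\theta\le C$. The claim
follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
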